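# Active Anomaly Detection in Arbitrarily Many Heterogeneous Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** One of $M$ heterogeneous processes is anomalous, and $K$ processes can be probed in each step. A step costs $c$ and a wrong declaration costs $1$. Known optimality theorems for this model fix $M$, $K$ and the prior and let $c\to0$. They omit the time spent finding the anomaly, which dominates when $M$ is large. We show that, for all $M$, $K$, $c$ and all priors, the minimal Bayes risk is $c[\Lambda+O(\sqrt{\Lambda\log 2K}+\log 2K)]$, where $\Lambda$ is an explicit sum of a search cost and a verification cost. The implied constant depends only on uniform moment and divergence bounds, and the order of the remainder cannot be improved. A deterministic index policy attains this risk. For near-uniform priors, we give deterministic policies that are asymptotically optimal in every regime in which the minimal risk vanishes. The DGFi policy and the Chernoff test can be worse by an arbitrarily large factor.

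***Index Terms.*** Active hypothesis testing, anomaly detection, index policy, ladder variables, uniform asymptotic optimality.

## I. Introduction

A target lies in one of $M$ cells, cell $m$ having prior probability $\pi_m$. A probe of cell $j$ returns an observation with density $g_j$ if the target is there and $f_j$ otherwise. A decision maker probes $K$ cells per step, pays $c$ per step, and pays $1$ for naming the wrong cell.

Write $a_j=D(g_j\|f_j)$, $b_j=D(f_j\|g_j)$ and $\lambda=\log(1/c)$. Huang, Cohen and Zhao [1] showed that, for a fixed instance and $c\to0$, the minimal Bayes risk satisfies
$$
R^*\sim c\lambda\sum_m\frac{\pi_m}{I_m^*},\qquad I_m^*=\max_{0\le u\le1}\Big[ua_m+\min\Big\{\frac{K-u}{\sum_{j\ne m}1/b_j},\ \min_{j\ne m}b_j\Big\}\Big].\tag{1}
$$
Their deterministic DGFi policy attains (1) for all but at most three values of $K$.

The model is motivated by large systems, but (1) counts only the time needed to confirm a target that has already been found. Under a uniform prior, finding it takes order $M/K$ steps. Thus (1) is accurate only when $c$ is exponentially small in $M/K$. This paper removes that restriction.

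### A. Main Results

Theorem 1 gives two-sided bounds on $R^*$ for all $M$, $K$, $c$ and $\pi$. The leading term is $c\Lambda$, where $\Lambda$ is a search cost plus a verification cost. The search cost depends on the ladder variables of the log-likelihood ratios (LLRs), and not only on the divergences. A deterministic policy $\Gamma_1$ satisfies
$$
R(\Gamma_1)\le R^*+C\big(\sqrt{cR^*\log 2K}+c\log 2K\big),
$$
with $C$ independent of $M$, $K$, $c$ and $\pi$. Proposition 1 shows that the remainder in Theorem 1 has the best possible order.

For near-uniform priors we go further.

- Theorem 2 shows that a plain index rule is within $O(1)$ steps of optimal, uniformly in large $M$, when the risk is small and either $K=1$ or $K\log(M/c)\le M$.
- Theorem 3 treats $K$ proportional to $M$ with $\log M$ at least of order $\lambda$. There $\Lambda$ need not be the leading term, and we determine the correct one.
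- Corollary 2 concludes that asymptotic optimality is achieved whenever $R^*\to0$, with no condition relating $M$, $K$ and $c$.

### B. Related Work

Sequential design of experiments began with Chernoff [2]. Cohen and Zhao [3] gave a deterministic first-order optimal policy for homogeneous cells, and [1] treated heterogeneous cells. Tsopelakos and Fellouris obtained first-order optimality for general sampling budgets and numbers of anomalies, using probabilistic rules [4] and lightly randomized ordering rules [5]. Higher-order results for finite design problems are due to Keener [6], Lalley and Lorden [7], and Peng and Cheng [8]. All of these optimality results keep the set of hypotheses fixed.

Naghshvar and Javidi [9] give bounds for a growing number of hypotheses, and they use the division into search and verification that we also adopt. Single-probe scanning is studied in [10], [11], [12]. To our knowledge, the leading constant was not known for heterogeneous cells with $M$ and $K$ unrestricted.

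Several ingredients are borrowed. Our index uses Lorden's $L$-numbers [13]. Its closest precursors are Keener's ladder-variable solution of a two-armed bandit with two states of nature [14] and Rodman's work on many identical arms [15]. The running minimum in the index, and the pathwise comparison in our lower bound, adapt Weber's prevailing-charge argument [16]. We schedule probes by McNaughton's wrap-around rule [17].

## II. Problem Formulation

Let $M\ge2$, $1\le K\le M$, $0<c<1$ and $\pi_m>0$. Given the target, the cells hold independent sequences of i.i.d. observations, and a probe reveals the next observation of its cell.

A policy $\Gamma$, possibly randomized, probes a set $\phi(n)$ of at most $K$ cells in step $n$, stops at a time $\tau\ge0$, and declares a cell $\delta$. Requiring exactly $K$ probes changes nothing, since surplus observations can be ignored. With $P_e$ the error probability,
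$$
R(\Gamma)=P_e+c\,\mathbf E\tau,\qquad R^*=\inf_\Gamma R(\Gamma).
$$
We write $\mathbf P_m$ for the law when the target is in cell $m$, and $\mathbf P=\sum_m\pi_m\mathbf P_m$. Under $\mathbf P$, the letter $m$ denotes the random target. The auxiliary law $\mathbf P_0$ makes every cell empty.

We assume that $f_j$ and $g_j$ are mutually absolutely continuous and that, for some $B\ge1$ and all $j$,
$$
a_j,b_j\ge 1/B,\qquad \int\big|\log(g_j/f_j)\big|^3(f_j+g_j)\le B.\tag{2}
$$
For a fixed instance this is weaker than the exponential moments used in [1]. Unless stated otherwise, $C$ and $\gamma$ are positive constants depending only on $B$. A prior is *flat* if $\pi_i\le B\pi_j$ for all $i,j$.

Let $S_j[k]$ be the sum of $\log(g_j/f_j)$ over the first $k$ observations of cell $j$. Let $N_j(n)$ count the probes of that cell in the first $n$ steps. Put
$$
S_j(n)=S_j[N_j(n)],\qquad W_j(n)=\pi_je^{S_j(n)},\qquad W_{-i}(n)=\sum_{j\ne i}W_j(n).
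$$
The posterior is proportional to $(W_j)$. Finally, let $\psi_j(\theta)=\log\mathbf E_0e^{\theta S_j[1]}$ for $0\le\theta\le1$.

## III. The Deterministic Ladder-Index Policy

### A. Search

Let $\kappa_j=\min\{k:S_j[k]<0\}$. The $L$-number of cell $j$ is
$$
\mathcal L_j=\frac{\mathbf P_j(\kappa_j=\infty)}{\mathbf E_0\kappa_j}=\exp\Big(-\sum_{k\ge1}\frac{\mathbf P_j(S_j[k]<0)+\mathbf P_0(S_j[k]\ge0)}{k}\Big)\in(0,1].\tag{3}
$$
The series form follows from the classical ladder-epoch identities [18, Ch. XII]. To interpret (3), suppose we stay with a cell until its LLR sum sets a new minimum. Then $\mathcal L_j$ is the chance of never leaving a target, divided by the mean time lost on an empty cell.

The *index* of cell $j$ after $k$ probes is
$$
Z_j[k]=\pi_j\mathcal L_j\exp\Big(\min_{0\le i\le k}S_j[i]\Big).\tag{4}
$$
A *search step* probes the $K$ cells with the largest current indices, with ties going to the smaller label. The **plain policy $\Gamma_0$** takes search steps until
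$$
W_i\ge W_{-i}/c\quad\text{for some }i,\tag{5}
$$
and then declares that cell.

Let $T_j(y)=\min\{k\ge0:Z_j[k]\le y\}$, and define
$$
A(y)=\sum_j\mathbf E_0T_j(y),\qquad F(s)=\int_0^\infty(A(y)-s)^+\,dy.\tag{6}
$$
Thus $A(y)$ is the mean work needed to lower all indices to $y$ when all cells are empty. By Lemma 1, $F(A(y))$ is the probability that the target's index ever falls that far. The *search cost* is
$$
J=\inf_{H\ge0}G(H),\qquad G(H)=\frac1K\int_0^HF(s)\,ds+\frac{F(H)}c.\tag{7}
$$
Here $H$ represents the work after which the search is abandoned. If it is never abandoned, the cost is
$$
J_\infty=\frac1K\int_0^\infty F(s)\,ds=\frac1{2K}\int_0^\infty A(y)^2\,dy.\tag{8}
$$

### B. Verification

A candidate $m$ can be confirmed by lowering the other weights to about $z$ and raising its own to about $z/c$. The corresponding numbers of probes are
$$
w_{mm}(z)=\frac{\log^+(z/c)}{a_m},\qquad w_{mj}(z)=\frac{\log(1+\pi_j/z)}{b_j}\quad(j\ne m).\tag{9}
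$$
Integer demands $n_j$ can be served in $\lceil\max\{\max_jn_j,\sum_jn_j/K\}\rceil$ steps [17]. We therefore define the *verification cost* by
$$
V_m=\min_{z>0}\max\Big\{\max_jw_{mj}(z),\ \frac1K\sum_jw_{mj}(z)\Big\},\qquad V=\sum_m\pi_mV_m.\tag{10}
$$
This minimization is convex in $\log z$. Let $z_m$ be a minimizer. The *block for $m$* probes each cell $j$ exactly $\lfloor w_{mj}(z_m)\rfloor$ times and lasts at most $\lceil V_m\rceil$ steps.

### C. The Complete Policy

Set $\Lambda=J+V$ and $\Theta=2+\Lambda+\log K$. Choose $y_0\ge c^2/K$ with $G(A(y_0))\le J+2$, which is possible by Lemma 2. The **policy $\Gamma_1$** repeatedly applies the first applicable rule below.

1. If (5) holds, or if every index is at most $y_0$, stop and declare a cell of largest weight.
2. If no block has been run and some $W_i\ge\Theta$, run the whole block for the smallest such $i$.
3. Take one search step.

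All observations, including those in the block, update the weights and indices.

## IV. Performance Analysis

**Theorem 1.** *Assume (2) and put $\mathcal E=\sqrt{\Lambda\log2K}+\log2K$. For all $M$, $K$, $c$ and $\pi$,*
$$
\Lambda-C\mathcal E\ \le\ \frac{R^*}c\ \le\ \frac{R(\Gamma_1)}c\ \le\ \Lambda+C\mathcal E.\tag{11}
$$

*Proof.* The upper bound is in Appendix B. It counts wasted search steps through an exact ladder identity, and then shows that the block leaves little evidence to be gathered. The lower bound is in Appendix C. It bounds search and verification separately, and then shows that no policy gains much by overlapping them. ∎

**Corollary 1.** *We have $R(\Gamma_1)\le R^*+C(\sqrt{cR^*\log2K}+c\log2K)$. In particular, $R(\Gamma_1)\sim R^*$ along any sequence of instances satisfying (2) with $\log 2K=o(R^*/c)$.*

*Proof.* The lower bound in (11) gives $\Lambda\le C(R^*/c+\log2K)$. Substitute this into $\mathcal E$. ∎

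For a fixed instance, $J$ is bounded. With $z=e^{-x}$, the loads in (9) are $(\lambda-x)^+/a_m$ and $x^+/b_j+O(1)$, so $V_m=\lambda/I_m^*+O(1)$. Hence $\Gamma_1$ attains (1) with no exceptional value of $K$.

The remainder in (11) cannot be reduced in general.

**Proposition 1.** *Let $f_j=N(0,1)$, $g_j=N(1,1)$ and $K=M$, with uniform prior. There is an absolute constant $\kappa>0$ such that $R^*/c\ge\Lambda+\kappa\mathcal E$ for all large $M$ and all $c\le(\log M)^{-2}$.*

*Proof.* See Appendix F. ∎

For flat priors and many cells, the plain policy has a sharper guarantee.

**Theorem 2.** *Assume (2) and a flat prior, and put*
$$
\Lambda_0=\frac1{2K}\int_0^\infty A(y)^2\,dy+\sum_m\frac{\pi_m}{a_m}\log\frac1{c\pi_m}.
$$
*There is $C_0=C_0(B)$ such that, if $M\ge C_0$ and $c(M/K+\log M)\le1/C_0$, then*
$$
\Lambda_0-C-C\,\frac{K-1}M\log\frac Mc\ \le\ \frac{R^*}c\ \le\ \frac{R(\Gamma_0)}c\ \le\ \Lambda_0+C.
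$$

*Proof.* See Appendix D. ∎

## V. Extension to Massively Parallel Probing

Let the prior be flat and put $L=\log M$. The remaining regime has $K$ of order $M$ and $\lambda=O(L)$. Here rare empty cells with misleading observations can dominate $W_{-m}$. Also, the target does not stand out until about time $L/a_m$, so the earlier probes must suit all possible targets.

### A. A Deterministic Planning Problem

For large $M$, put
$$
\Delta=\lceil L^{4/5}\rceil,\quad q=\lceil\log L\rceil,\quad\bar v=\lceil B(3L+\lambda)\rceil,\quad h_j(x,s)=\min_{0\le\theta\le1}e^{\theta x+s\psi_j(\theta)}.
$$
Cell $m$ belongs to *class* $i=\lceil qa_m\rceil$. For each nonempty class, let $p_i$ be its prior mass, $\alpha_i=i/q$, and $t_i=\lfloor(L-\Delta)/\alpha_i\rfloor$.

A *schedule* is a real array $n_j(t)$, $t=0,\dots,\bar v$, starting from zero. At each step its increments lie in $[0,1]$ and sum over $j$ to at most $K$. It is held constant after $\bar v$.

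Given a class $i$ and an integer $v\in[t_i,\bar v]$, set $x=\lambda-\alpha_iv-L/q$. For $t\le v$, let $r_j(t)$ be the least real $r\ge0$ with
$$
h_j(x-b_jr,v-t)\le1/(ML^2).
$$
Since $h_j(x,s)\le e^x$, we have $r_j(t)=O(L)$. The *shortfall* of cell $j$ is $\max_{t\le v}(r_j(t)-n_j(t))^+$. The schedule *clears* $(i,v)$ if
$$
\sum_jh_j(x,v)\le1/L\qquad\text{and}\qquad\text{the shortfalls sum to at most }M\sqrt L.\tag{12}
$$
Every schedule clears $(i,\bar v)$. Let $U_i(n)$ be the least $v$ such that some schedule agreeing with $n$ up to time $t_i$ clears $(i,v)$. Define
$$
\Lambda_2=\min_n\sum_ip_iU_i(n).\tag{13}
$$
For a given vector $(v_i)$, the existence of such schedules is a linear feasibility problem with $O(MLq)$ variables. There are $(\bar v+1)^{O(q)}=M^{o(1)}$ vectors to try.

### B. The Policy and Its Optimality

Let $n$ attain (13), let $v_i=U_i(n)$, and let $n^i$ be a corresponding continuation. The **policy $\Gamma_2$** works in rounds. It keeps a clock, initially $0$, and an active schedule, initially $n$.

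1. Flag each cell whose shortfall for some $n^i$ and $(i,v_i)$ exceeds $\Delta$. In an opening round, probe every cell $\lceil B\Delta\rceil$ times.
2. In each later round, advance the clock by $\Delta$ and probe each flagged cell $\Delta$ times. Top up each other cell's count to the integer part of the active schedule at the new clock time.
3. After every round, permanently flag each cell with $S_j+b_jN_j>\Delta$.
4. The first time a round ends with some $W_j\ge L$, let $i$ be the class of the smallest such $j$. Activate $n^i$, and set the clock back to $t_i$ if it exceeds $t_i$.
5. End the rounds when the clock reaches $v_i$ after activation, or $\bar v$ without activation. Then run $\Gamma_0$ with the posterior as its prior.

**Theorem 3.** *Fix $B$ and $\rho>0$. Consider instances satisfying (2), with flat priors, $M\to\infty$, $K\ge\rho M$, $\log M\ge\rho\lambda$ and $c\log M\to0$. Then $R(\Gamma_2)\sim R^*\sim c\Lambda_2$.*

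*Proof.* See Appendix E. ∎

**Corollary 2.** *For every $B$ and $\varepsilon>0$ there are $\rho,r_0>0$ with the following property. Use $\Gamma_1$ if $\log M\le\rho\lambda$. Otherwise use $\Gamma_0$ if $K\le\rho M$, and $\Gamma_2$ if $K>\rho M$. On every instance satisfying (2) with a flat prior and $R^*\le r_0$, the resulting risk is at most $(1+\varepsilon)R^*$.*

*Proof.* Take a policy of risk at most $2r_0$, with $r_0$ small. A flat prior has entropy at least $\log(1+(M-1)/B)\ge L/B$, so (17) below gives $\mathbf E\tau\ge L/C$. Since $\int A=1$ and $A$ vanishes beyond $B/M$, we have $J_\infty\ge M/(2BK)$. So (24) gives $\mathbf E\tau\ge M/(CK)-C$. It follows that $c(M/K+L)\le Cr_0$.

Let $\rho$ be small. If $L\le\rho\lambda$, then (14) gives $\Lambda\ge\lambda/C$, and the relative error in Theorem 1 is at most $C\sqrt\rho$. If $K\le\rho M$, the relative error in Theorem 2 is at most $C(\rho+1/\lambda)$. Theorem 3 covers the last case as $r_0\to0$. Choose $\rho$ first and then $r_0$. ∎

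## VI. Comparison with DGFi and the Chernoff Test

### A. Computational Complexity

A search step takes $O(M)$ operations. The design of $\Gamma_0$ and $\Gamma_1$ requires only single-cell random-walk quantities and scalar minimizations. None of our policies enumerates the $\binom MK$ experiments. Unlike DGFi, they use the laws of the LLRs and not only their means.

### B. Sample Complexity

**Proposition 2.** *For every $r>0$ there are instances with two fixed cell types, uniform prior, $K=1$ and $c=M^{-2}$ on which DGFi has risk at least $rR^*$ for all large $M$. The same holds for the Chernoff test as specified in [1].*

*Proof.* Use binary observations with LLR $\pm h$, so that $a_j=b_j=h\tanh(h/2)\in[h^2/3,h^2/2]$ for $h\le1$. Fix $\epsilon\le1/4$. Give $\lceil\epsilon M\rceil$ weak cells $h=\epsilon$, and the other cells $h=1$.

For large $M$, both tests always probe a cell of largest LLR sum. They stop when its lead reaches $\lambda$, and they err with probability at most $Mc$ [1, Lemma 2].

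With probability at least $1/8$, the target is strong and its first LLR is $-1$. A correct decision then requires every other LLR sum to fall to $-1$ or below. For a weak empty cell this takes at least $2/\epsilon^2$ probes on average. By the law of large numbers, $\mathbf E\tau\ge M/(8\epsilon)$ for large $M$.

On the other hand, for $y<\pi_j\mathcal L_j$, Wald's identity gives
$$
0\le b_j\mathbf E_0T_j(y)-\log(\pi_j\mathcal L_j/y)\le1.
$$
Lemma 1 gives $\int\mathbf E_0T_j(y)\,dy=\pi_j$, so $\mathcal L_j\le b_j$ and $\int(\mathbf E_0T_j(y))^2dy\le5/(Mb_j)$. Minkowski's inequality now bounds $J_\infty$ by an absolute constant times $M$. By Lemma 5, $R^*/c\le J_\infty+O_\epsilon(\log M)$. Take $\epsilon$ small. ∎

## VII. Conclusion

The Bayes risk of heterogeneous anomaly search is the sum of an explicit search cost and an explicit verification cost, up to a remainder that is uniform in the number of cells and the prior. For flat priors, deterministic policies are asymptotically optimal whenever the risk can vanish. We have not treated several targets. Nor have we determined the leading constant for general priors when $\log K$ is at least of order $\Lambda$; there we have only (11).

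## Appendix A: Preliminaries

Under $\mathbf P_m$, write $\tilde S_m[k]=S_m[k]-a_mk$, and $\tilde S_j[k]=S_j[k]+b_jk$ for $j\ne m$. We use the following standard facts.

**(F1)** By (2), $a_j,b_j\le B$ and $0\le\psi_j''\le C$. Also $\psi_j(0)=\psi_j(1)=0$, $\psi_j'(0)=-b_j$ and $\psi_j'(1)=a_j$. Hence $\min\psi_j\le-\gamma$, and $\mathbf E_0Z_j[k]\le\pi_j\mathbf E_0\min\{1,e^{S_j[k]}\}\le\pi_je^{-\gamma k}$.

**(F2)** For $0<\epsilon\le1/2$, the variable $\eta_\epsilon=\sup_{k\ge0}\{(1-\epsilon)a_mk-S_m[k]\}$ has $\mathbf E_m\eta_\epsilon\le C/\epsilon$. Indeed, by (F1), the exponential of $\epsilon/C$ times the expression in braces is a supermartingale.

**(F3)** Under $\mathbf P_m$, $W_{-m}$ is a positive martingale. For a stopping time $\sigma$, Ville's inequality shows that $\xi_\sigma=\sup_{n\ge\sigma}\log(W_{-m}(n)/W_{-m}(\sigma))$ has mean at most $1$. We set $\xi_\sigma=0$ if $\sigma=\infty$.

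**(F4)** If a random walk has increment $Y$ with $\mathbf EY>0$, its overshoot over any nonnegative level has second moment at most $4\mathbf E(Y^+)^3/(3\mathbf EY)$ [19].

**(F5)** If the event $E\subset\{\sigma<\infty\}$ is determined at the stopping time $\sigma$, then $\pi_m\mathbf P_m(E)=\mathbf E_0[W_m(\sigma);E]$. Thus $P_e=\mathbf E_0[W_{-\delta}(\tau);\tau<\infty]$, and stopping by (5) contributes at most $c$ to $P_e$.

**Lemma 1.** *Let $\nu_j=\sum_{k\ge0}\mathbf P_0(Z_j[k]\in\cdot)$ and $Z_j[\infty]=\lim_kZ_j[k]$. Then*
$$
\pi_j\mathbf P_j(Z_j[\infty]\in dz)=z\,\nu_j(dz).
$$
*Consequently $\mathbf E_0\sum_kZ_j[k]=\pi_j$, $F(0)=1$, and $\mathbf P(Z_m[\infty]\le y)=F(A(y))$.*

*Proof.* Let $0=k_0<k_1<\cdots$ be the strict descending ladder epochs of $S_j$, and put $\mu=\sum_i\mathbf P_0(Z_j[k_i]\in\cdot)$. The index is constant between these epochs, so $\nu_j=(\mathbf E_0\kappa_j)\mu$.

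Under $\mathbf P_j$ there is a last finite epoch. On $\{Z_j[k_i]=z\}$, the likelihood ratio at $k_i$ is $z/(\pi_j\mathcal L_j)$. The strong Markov property gives
$$
\mathbf P_j(Z_j[\infty]\in dz)=\mathbf P_j(\kappa_j=\infty)\frac z{\pi_j\mathcal L_j}\,\mu(dz),
$$
which proves the identity. With $\nu=\sum_j\nu_j$, we have $A(y)=\nu((y,\infty))$ and $F(A(y))=\int_{(0,y]}z\,\nu(dz)$. The consequences follow. ∎

**Lemma 2.** *The level $y_0$ exists. Moreover, $J\le\min\{1/c,J_\infty\}$, $J_\infty\le CM/K$ and $V_m\le\lambda/a_m+B$. With $p=1-\max_j\pi_j$,*
$$
\lambda\le2BV+\log K+\log(1/p).\tag{14}
$$

*Proof.* Let $H_1=A(c^2/K)$. Beyond $H_1$ we have $-F'\le c^2/K$, so $G'\ge(F-c)/K$. Thus $G$ is nondecreasing there while $F\ge c$, and afterwards it can fall by at most $1$. Hence $\min_{[0,H_1]}G\le J+1$. On an interval containing no value of $A$, the function $F$ is affine and nonincreasing, so $G$ is concave. By continuity, $\inf_{y\ge c^2/K}G(A(y))=\min_{[0,H_1]}G$. This gives $y_0$.

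The bounds on $J$ follow from $H=0$ and $H\to\infty$. By Wald's identity and (F4), $\mathbf E_0T_j(y)\le C(1+\log(\pi_j/y))\mathbf 1\{y<\pi_j\}$. Hence $\int A^2\le M\sum_j\int(\mathbf E_0T_j)^2\le CM$. The bound on $V_m$ follows from $z=1$.

At $z=z_m$, the numbers $b_jw_{mj}$, $j\ne m$, are at most $BV_m$ and sum to at most $BKV_m$. By convexity,
$$
(1-\pi_m)/z_m=\sum_{j\ne m}(e^{b_jw_{mj}}-1)\le Ke^{BV_m}.
$$
Also $z_m/c\le e^{BV_m}$. Multiply these bounds, take logarithms and average over $m$ to get (14). ∎

**Lemma 3.** *For a policy with $\mathbf E\tau<\infty$, let $X=\log(W_m(\tau)/W_{-m}(\tau))$ and $D=\min\{\lambda,(\lambda-X)^+\}$. Then*
$$
\mathbf P(X\le x)\le\min\{(1+e^x)P_e,\ Me^x\},\tag{15}
$$
$$
\mathbf ED\le1+\log^+(2P_e/c),\qquad\mathbf E(\lambda-X)^+\le\mathbf ED+1+2P_e\log M.\tag{16}
$$
*Writing $\operatorname{Ent}$ for entropy, we also have*
$$
(\max_ja_j)\,\mathbf E\tau\ge\operatorname{Ent}(\pi)-\operatorname{Ent}(P_e,1-P_e)-P_e\log M.\tag{17}
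$$

*Proof.* By (F5), $\mathbf P(X\le x,\delta=m)\le e^xP_e$ and $\pi_m\mathbf P_m(X\le x)\le e^x$. This proves (15). Integrating over $[0,\lambda]$ and $(-\infty,0]$ gives (16). The mutual information between the target and the data is at most the mean divergence from $\mathbf P_0$, namely $\sum_m\pi_ma_m\mathbf E_mN_m(\tau)$. So (17) is Fano's inequality. ∎

## Appendix B: Upper Bound in Theorem 1

**Lemma 4.** *Let $y\ge0$ and $H=A(y)$, where $A(0)=\infty$. Under $\Gamma_0$ or $\Gamma_1$, the expected number of search steps that probe $K$ empty cells, all with index above $y$, is at most $K^{-1}\int_0^HF$.*

*Proof.* Each such step uses $K$ new pairs $(j,k)$ for which $j\ne m$, $Z_j[k]>y$, and $Z_j[k]$ outranks $Z_m[\infty]$ under the tie rule. By independence and Lemma 1, the expected number of such pairs is
$$
\sum_m\sum_{j\ne m}\iint z\,\mathbf 1\{z'>y,\ (z',j)\text{ outranks }(z,m)\}\,\nu_m(dz)\nu_j(dz').
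$$
The part with $z\le y$ is at most $HF(H)$, and is absent if $y=0$. In the part with $z>y$, exactly one ordering of each pair counts, with weight $\min(z,z')$. That part is at most
$$
\frac12\iint_{(y,\infty)^2}\min(z,z')\,d\nu\,d\nu=\frac12\int_0^\infty\min\{A(u),H\}^2du.
$$
By (6), the two bounds add up to $\int_0^HF$. ∎

**Lemma 5.** *For every prior,*
$$
\frac{R(\Gamma_0)}c\le J_\infty+\sum_m\frac{\pi_mx_m}{a_m}+C,\qquad x_m=\log^+\frac{1-\pi_m}{c\pi_m}.
$$

*Proof.* We have $P_e\le c$. By Lemma 4, the steps that miss the target contribute at most $J_\infty$.

Let $k_0$ be the first $k$ with $S_m[k]>x_m$. By (F4), $\mathbf E_mk_0\le x_m/a_m+C$. Before stopping, $S_m(n)<x_m+\xi_0$. Hence $N_m(\tau)\le k_0+1+2(\xi_0+\eta')/a_m$, where $\eta'$ is $\eta_{1/2}$ for the walk restarted at $k_0$. Apply (F2) and (F3). ∎

**Lemma 6.** *Let $\chi_m$ be the value of $\log^+(W_{-m}/z_m)$ at the end of the block for $m$, or zero if that block is not run. Then $\mathbf E_m\chi_m\le C(\sqrt{V_m\log2K}+\log2K)$.*

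*Proof.* Let the block start at $\sigma$. For $j\ne m$, put $w_j=w_{mj}(z_m)$ and $n_j=\lfloor w_j\rfloor$. Let $Q_j$ be the centered sum of the $n_j$ new LLRs. Since $x/(1+x)\le\log(1+x)$, we have $\pi_je^{-b_jn_j}\le Cz_mw_j$. Therefore
$$
\chi_m\le C+\log^+\sum_{j\ne m}w_je^{S_j(\sigma)}+\max_{j\ne m}Q_j^+.
$$
By optional stopping and Jensen's inequality, the middle term has mean at most $\log(1+KV_m)$.

Let $\varphi(x)=e^x-1-x\ge0$, so that $e^x\le2+2\varphi(x)$. For $0<s\le1$, (F1) gives, conditionally on the start of the block,
$$
\mathbf E_me^{s\max_jQ_j^+}\le2+2\sum_j\mathbf E_m\varphi(sQ_j)\le2+2\sum_j(e^{Cs^2n_j}-1)\le2Ke^{Cs^2V_m}.
$$
The last step uses $n_j\le V_m$ and $\sum_jn_j\le KV_m$. Apply Jensen's inequality with $s=\min\{1,\sqrt{(\log2K)/V_m}\}$. ∎

*Proof of the upper bound.* Let $H=A(y_0)$. Let $E_1=\{Z_m[\infty]\le y_0\}$, and let $E_2$ be the event that some empty cell reaches weight $\Theta$. Lemma 1 and Ville's inequality give
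$$
\mathbf P(E_1)=F(H)\le c(J+2),\qquad\mathbf P(E_2)\le\sum_m\pi_m(1-\pi_m)/\Theta\le2p/\Theta.
$$
Using $\mathbf P(E_1)\le\sqrt{c(J+2)}$, the boundedness of $\sqrt c(1+\lambda)$, and (14), we get
$$
(1+\lambda+\log K)\mathbf P(E_1)\le C\mathcal E,\qquad(1+\lambda)\mathbf P(E_2)\le C.\tag{18}
$$
Abandonment implies $E_1$, so $P_e\le c+F(H)$. Outside $E_2$, any block is for the target. Hence the block has mean length at most $V+C$.

Call a cell *live* if its index exceeds $y_0$. Every search step is of one of three kinds.

*(i) It probes $K$ live empty cells.* By Lemma 4, these steps contribute at most $K^{-1}\int_0^HF$.

*(ii) The target is not live, and fewer than $K$ cells are live.* This happens only on $E_1$. Every live cell is probed, so there are at most $\max_{j\ne m}T_j(y_0)$ such steps. Given $m$, this maximum is independent of $E_1$. By (F1), it exceeds $k$ with probability at most $e^{-\gamma k}/y_0$, so its mean is at most $C(1+\lambda+\log K)$. By (18), these steps contribute at most $C\mathcal E$.

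*(iii) The target is live and is probed.* Let $N'$ count these steps. If $N'>0$ then $\pi_m>y_0$. Put $\ell_m=\log(1/\pi_m)\mathbf 1\{\pi_m>y_0\}$. We first show that
$$
\mathbf E\ell_m\le C\mathcal E.\tag{19}
$$
On $E_1$, use $\ell_m\le2\lambda+\log K$ and (18). Outside $E_1$, use $\ell_m\le\log(1/Z_m[\infty])$. By Lemma 1 and Cauchy–Schwarz,
$$
\mathbf P(y_0<Z_m[\infty]\le y)\le\int_0^y\min\{A(u),H\}\,du\le\sqrt{2K(J+2)y}.
$$
So this part of the mean is at most $\log(2K(J+2))+2$, and (19) follows.

We now bound $N'$ through the value of $S_m$ at the start of a step of kind (iii). Always $S_m<\lambda+\ell_m+\xi_0$, so
$$
N'\le C(1+\lambda+\ell_m+\xi_0+\eta_{1/2}).
$$
By (18) and (19), $\mathbf E[N';E_2]\le C\mathcal E$.

Outside $E_2$, consider the last step of kind (iii). If no block precedes it, then $W_m<\Theta$ at its start, so
$$
N'\le C(1+\log\Theta+\ell_m+\eta_{1/2}).
$$
Otherwise, let $\sigma'$ be the end of the block and $u=w_{mm}(z_m)$. At the start of that step the target has had $k\ge N'-1+\lfloor u\rfloor$ probes. Since (5) fails,
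$$
(1-\epsilon)a_mk-\eta_\epsilon\le S_m[k]<a_mu+\ell_m+\chi_m+\xi_{\sigma'}.
$$
Hence $N'\le2+2\epsilon u+C(\ell_m+\chi_m+\xi_{\sigma'}+\eta_\epsilon)$. Take $\epsilon=1/(2\sqrt{1+V_m})$ and recall that $u\le V_m$. Then (F2), (F3), (19), Lemma 6 and concavity give $\mathbf EN'\le C\mathcal E$.

Adding all contributions gives $R(\Gamma_1)/c\le G(H)+V+C\mathcal E\le\Lambda+C\mathcal E$. ∎

## Appendix C: Lower Bound in Theorem 1

By the upper bound, it suffices to consider policies with $R(\Gamma)\le\min\{1,Cc\Theta\}$. For these, (16) and $P_e\le\sqrt{Cc\Theta}$ give
$$
\mathbf E\tau\le C\Theta,\qquad\mathbf ED\le C\sqrt\Theta,\qquad(1+\lambda)P_e\le C\sqrt\Theta.\tag{20}
$$

### A. The Cost of Search

Call the numbers $Z_j[k]$, over all $j$ and $k\ge0$, the *charges*. Under $\mathbf P_0$, define $\hat F,\hat G,\hat J$ by (6) and (7), with $\hat A(y)=\sum_jT_j(y)$ in place of $A(y)$. For an integer $s$, $\hat F(s)$ is the sum of all charges except the $s$ largest. So deleting any $s$ or fewer charges leaves a sum of at least $\hat F(s)$.

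**Lemma 7.** $\mathbf E_0\hat J\ge J-C\sqrt{1+J}$.

*Proof.* Put $\omega=1+J$. For $y<\pi_j\mathcal L_j$, let $O_j(y)$ be the overshoot of $-S_j$ over $\log(\pi_j\mathcal L_j/y)$. Otherwise let $O_j(y)=0$. Wald's identity gives $\hat A-A=\mathcal M+\mathcal O$, where
$$
\mathcal M(y)=\sum_j\frac{S_j[T_j(y)]+b_jT_j(y)}{b_j},\qquad\mathcal O(y)=\sum_j\frac{O_j(y)-\mathbf E_0O_j(y)}{b_j}.
$$

As $y$ decreases, $\mathcal M$ is a martingale with $\mathbf E_0\mathcal M(y)^2\le CA(y)$. Let $\Xi_1=\sup_y|\mathcal M(y)|/(A(y)+\omega)$. Doob's inequality on the sets $\{A\le2^k\omega\}$, $k\ge0$, gives $\mathbf E_0\Xi_1^2\le C/\omega$.

Let $d(y)=\#\{j:\pi_j\mathcal L_j>y\}$. By (F4) and independence, $\mathbf E_0\mathcal O(y)^2\le Cd(y)$. By Wald's identity, $BA(y)\ge\int_y^\infty d(u)\,du/u$. Taking this last integral as the variable of integration gives
$$
\mathbf E_0\Xi_2^2\le C/\omega,\qquad\text{where }\ \Xi_2^2=\int_0^\infty\frac{\mathcal O(u)^2}{(A(u)+\omega)^2}\frac{du}u.
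$$

Write $\Phi(y)=\int_0^yA$. Since $A$ is nonincreasing, $u(A(u)+\omega)\le\Phi(y)+\omega y$ for $u\le y$. Cauchy–Schwarz therefore gives $\int_0^y|\mathcal O|\le\Xi_2(\Phi(y)+\omega y)$. With $\Xi=\Xi_1+\Xi_2$,
$$
\int_0^y\hat A\ge(1-\Xi)\Phi(y)-\Xi\omega y\qquad\text{for all }y.
$$

Suppose $\Xi<1$. We have $F(s)=\sup_y\{\Phi(y)-sy\}$, and likewise for $\hat F$. Hence
$$
\hat F(s)\ge(1-\Xi)F\Big(\frac{s+\Xi\omega}{1-\Xi}\Big).
$$
Since $F\le1$, a change of variable gives
$$
\hat G(H)\ge(1-\Xi)^2G\Big(\frac{H+\Xi\omega}{1-\Xi}\Big)-\Xi\omega.
$$
So $\hat J\ge J-3\Xi\omega$, which also holds trivially if $\Xi\ge1$. Take expectations. ∎

Let $N_t^\circ$ count the steps in $(t,\tau]$ that do not probe the target.

**Lemma 8.** *For every integer $t\ge0$,*
$$
\mathbf EN_t^\circ+P_e/c\ge J-\sum_{n<t}\mathbf E_0\hat F(Kn)-C\sqrt\Theta.\tag{21}
$$

*Proof.* Put $Y_j(n)=\sum_{k\ge N_j(n)}Z_j[k]$ and $\zeta_i=\sum_j\sum_{k\ge i}Z_j[k]$. By (F1), $\mathbf E_0\zeta_i\le Ce^{-\gamma i}$.

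Let $\mathcal F_n$ be the history at time $n$, including the randomization. Restarting the running minimum in (4) at $N_j(n)$ can only raise later charges. So Lemma 1 gives
$$
\mathbf E_0[Y_j(n)\mid\mathcal F_n]\le W_j(n).\tag{22}
$$
Moreover, $\sum_jY_j(n)\ge\hat F(Kn)$. Each probe increases $N_j$, so $\sum_n\sum_{j\in\phi(n+1)}Y_j(n)\le\sum_i\zeta_i$. By (F5),
$$
\mathbf EN_t^\circ=\mathbf E_0\sum_{t\le n<\tau}\ \sum_{j\notin\phi(n+1)}W_j(n)\ \ge\ \mathbf E_0\sum_{t\le n<\tau}\hat F(Kn)-C.\tag{23}
$$

On $\{\tau<\infty\}$, deleting $i$ further charges of cell $\delta$ shows that $\hat F(K(\tau+i))\le\sum_{j\ne\delta}Y_j(\tau)+\zeta_i$. With $n_1=\lceil\lambda/\gamma\rceil$, we get
$$
\hat J\le\hat G(K(\tau+n_1))\le\sum_{n<\tau}\hat F(Kn)+\Big(n_1+\frac1c\Big)\sum_{j\ne\delta}Y_j(\tau)+\sum_i\zeta_i+\frac{\zeta_{n_1}}c.
$$
On $\{\tau=\infty\}$, the first sum alone bounds $\hat J$. Hence, by (22) and (F5),
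$$
\mathbf E_0\hat J\le\mathbf E_0\sum_{n<\tau}\hat F(Kn)+P_e/c+n_1P_e+C.
$$
Combine this with (20), (23) and Lemma 7. ∎

### B. The Cost of Verification

From here to the end of this appendix, all counts, weights and sums are evaluated at $\tau$.

**Lemma 9.** $\mathbf E(V_m-\tau)^+\le C\sqrt\Theta$.

*Proof.* Fix $m$. Let $\mathcal P$ be the convex hull of the coordinate vectors of $\mathbb R^M$ and $(1/K,\dots,1/K)$. Then $V_m=\min_z\max_{\beta\in\mathcal P}\sum_j\beta_jw_{mj}(z)$. By convexity in $\log z$, the minimax theorem gives a nonrandom $\beta\in\mathcal P$ with
$$
\sum_j\beta_jw_{mj}(z)\ge V_m\qquad\text{for all }z>0.
$$
Also $\sum_j\beta_jN_j\le\tau$.

Put $h=\sqrt\Theta$, $z=e^hW_{-m}$ and $q_j=W_j/W_{-m}$. For $j\ne m$ we have $\pi_j/z=q_j\exp(b_jN_j-\tilde S_j-h)$. Since $\log(1+qe^x)\le q+x^+$,
$$
b_jw_{mj}(z)\le q_j+b_jN_j+\tilde S_j^2/h.
$$
For the target, $\log W_m\le S_m$ gives
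$$
a_mw_{mm}(z)\le a_mN_m+(\lambda-X)^++2h+\tilde S_m^2/h.
$$
Since $\sum_{j\ne m}q_j=1$, it follows that
$$
V_m-\tau\le C\Big(h+(\lambda-X)^++\frac1h\sum_j\beta_j\tilde S_j^2\Big).
$$
As $V_m\le C(1+\lambda)$, we may replace $(\lambda-X)^+$ by $D$. Wald's second identity gives $\mathbf E_m\sum_j\beta_j\tilde S_j^2\le C\mathbf E_m\tau$. Average over $m$ and use (20). ∎

### C. The Two Costs Add

Put $r=\lceil\sqrt\Theta\rceil\ge2$, $y=1/(Kr\Theta)$ and $s_j=\min\{1,\pi_j/y\}$.

*Case 1: $\sum_js_j\le Kr$.* At most $Kr$ cells have $\pi_j\ge y$. The others have total mass $\mu\le1/\Theta$. They exclude the most likely cell, so $\mu\le p$ as well.

Let $t=\lceil\max_mV_m\rceil\le C(1+\lambda)$. By (14), $t\mu\le C$. Deleting the first $\lfloor n/r\rfloor$ charges of each cell with $\pi_j\ge y$ gives
$$
\mathbf E_0\hat F(Kn)\le\mu+\mathbf E_0\zeta_{\lfloor n/r\rfloor}.
$$
So the sum in (21) is at most $Cr$. Finally,
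$$
\tau\ge\min(\tau,t)+N_t^\circ\ge V_m-(V_m-\tau)^++N_t^\circ.
$$
Lemmas 8 and 9 give $R(\Gamma)/c\ge J+V-C\sqrt\Theta$.

*Case 2: $\sum_js_j>Kr$.* Now $\sum_{j\ne m}s_j\ge Kr/2$. Jensen's inequality gives
$$
W_{-m}\ge y\sum_{j\ne m}s_je^{S_j}\ge\frac{e^{-U}}{2\Theta},\qquad U=\frac2{Kr}\sum_{j\ne m}|S_j|.
$$
Here $\mathbf EU\le C\mathbf E\tau/r\le C\sqrt\Theta$. Since $S_m\ge X+\log W_{-m}$ and $N_m\ge0$,
$$
a_mN_m\ge\lambda-D-\log2\Theta-U-|\tilde S_m|.
$$
By (20), Wald's second identity and $V_m\le\lambda/a_m+B$, we obtain $\mathbf EN_m\ge V-C\sqrt\Theta$. Since $\tau=N_m+N_0^\circ$, Lemma 8 again gives $R(\Gamma)/c\ge J+V-C\sqrt\Theta$.

As $\sqrt\Theta\le C\mathcal E$, Theorem 1 is proved. ∎

## Appendix D: Proof of Theorem 2

The upper bound follows from Lemma 5. For the lower bound, we first show that, for any prior, every policy with $\mathbf E\tau<\infty$ satisfies
$$
\mathbf EN_0^\circ\ge J_\infty-C-C(M/K)P_e.\tag{24}
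$$
Let $d=\lceil M/K\rceil$. On $\{\tau<\infty\}$, delete $\lfloor i/2\rfloor$ further charges of cell $\delta$ and $\lfloor i/(2d)\rfloor$ of every other cell. This gives
$$
\hat F(K(\tau+i))\le\zeta_{\lfloor i/2\rfloor}+\sum_{j\ne\delta}\ \sum_{k\ge N_j(\tau)+\lfloor i/(2d)\rfloor}Z_j[k].
$$
Sum over $i$, and apply (F1) to the walks restarted at $\tau$. By (F5), $\mathbf E_0\sum_{n\ge\tau}\hat F(Kn)\le C+CdP_e$. Jensen's inequality gives $\sum_n\mathbf E_0\hat F(Kn)\ge\sum_nF(Kn)\ge J_\infty$. Now (23), whose proof did not use (20), yields (24).

Next let the prior be flat and $M\ge2B$, so that $\pi_j\le B/M\le1/2$. By Jensen's inequality and Wald's identity,
$$
\mathbf E_m\log W_{-m}(\tau)\ge\log(1-\pi_m)+\sum_{j\ne m}\frac{\pi_j\mathbf E_mS_j(\tau)}{1-\pi_m}\ge-C-\frac CM\mathbf E_m[N_0^\circ+(K-1)\tau].
$$
Also $a_m\mathbf E_mN_m(\tau)=\log(1/\pi_m)+\mathbf E_mX+\mathbf E_m\log W_{-m}(\tau)$. Hence
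$$
\mathbf E\tau\ge\Big(1-\frac CM\Big)\mathbf EN_0^\circ+\sum_m\frac{\pi_m}{a_m}\log\frac1{c\pi_m}-B\,\mathbf E(\lambda-X)^+-C-C\frac{K-1}M\mathbf E\tau.
$$
Insert (16) and (24), use $J_\infty\le CM/K$, and add $P_e/c$. The terms involving $P_e$ are at least
$$
P_e/c-C(M/K+\log M)P_e-B\log^+(2P_e/c),
$$
which is at least $-C$ if $C_0$ is large. By the upper bound we may assume $\mathbf E\tau\le C(M/K+\log(M/c))$. The stated lower bound follows. ∎

## Appendix E: Proof of Theorem 3

Constants here may also depend on $\rho$. "With high probability" means with probability tending to one.

Call a cell *regular* if $|\tilde S_j[k]|\le\Delta/4$ for all $k\le3\bar v$. By Kolmogorov's inequality, a given cell is irregular with probability $O(L^{-3/5})$. So, with high probability, the target is regular and at most $ML^{-0.55}$ cells are irregular.

Note that $\Delta=o(L/q)$ and that $\Lambda_2$ has order $L$. It suffices to prove both bounds up to $o(L)$. Below, $i$ is the class of the target.

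### A. Upper Bound

The opening round lasts $O(\Delta)$ steps. In a later round, each cell needs at most $\Delta$ probes, and the unflagged cells together need at most $K\Delta+M$. If $k$ cells are flagged, the round lasts at most $\Delta(1+k/K)+O(1)$ steps. Thus the rounds always last $O(L)$ steps in total, and no cell is probed more than $3\bar v$ times in them.

By (12), $O(qM\sqrt L/\Delta)=o(M)$ cells are flagged initially. An empty cell flagged later is irregular. So $k=o(M)$ throughout, with high probability.

Let $E$ be the event that the target is regular and no empty cell reaches weight $L$. By Ville's inequality, $\mathbf P(E)\to1$. On $E$, the target is flagged after the opening round. It activates $n^i$ by clock time $L/a_m+O(\Delta)=t_i+O(L/q)$, which is less than $\bar v$. Therefore $\Delta$ times the number of later rounds lies between $v_i$ and $v_i+O(L/q)$. It follows that the rounds have mean duration at most $\Lambda_2+o(L)$.

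It remains to bound the final odds. Let $x$ and $r_j(t)$ correspond to $(i,v_i)$, and put $x'=x-(1+3B)\Delta$. For $j\ne m$, let $Q_j$ be the value of $\min\{1,e^{x'+S_j}\}$ when the rounds end.

The process $\exp(\theta S_j-N_j\psi_j(\theta))$ is a martingale, and $\psi_j\le0$. This has the following consequence. If $x'+S_j\le y$ at a stopping time, then the conditional mean of $Q_j\mathbf 1\{j\text{ gets at least }s\text{ more probes in the rounds}\}$ is at most $h_j(y,s)$.

On $E$, a cell that is flagged when the opening round ends gets at least $v_i$ probes. This case contributes at most $h_j(x,v_i)$ to $\mathbf E_m[Q_j;E]$.

Otherwise, split according to the last round at whose end $j$ is unflagged. Let $t$ be the clock at that moment, truncated at $t_i$ before activation and at $v_i$ afterwards. On $E$ we then have
$$
N_j\ge n_j^i(t)-1\ge r_j(t)-2\Delta,\qquad S_j\le\Delta-b_jN_j.
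$$
Also, the cell gets at least $(v_i-t-\Delta)^+$ more probes. Since $\psi_j(\theta)\ge-b_j\theta$, each possible last round contributes at most
$$
\max_{t\le v_i}h_j\big(x-b_jr_j(t)-b_j\Delta,(v_i-t-\Delta)^+\big)\le\max_{t\le v_i}h_j(x-b_jr_j(t),v_i-t)\le\frac1{ML^2}.
$$
Summing over cells and rounds, and using (12), gives $\mathbf E[\sum_{j\ne m}Q_j;E]=O(1/L)$.

So, with high probability, $\sum_{j\ne m}e^{S_j}<e^{-x'}$ at the end of the rounds. The target's log-odds $X'$ at that time then satisfy
$$
X'\ge a_mv_i-\Delta+x'-\log B=\lambda-O(L/q).
$$
Always $(\lambda-X')^+\le O(L)+\eta_{1/2}+\xi_0$, so $\mathbf E(\lambda-X')^+=o(L)$. Apply Lemma 5 to the posterior, for which $J_\infty\le CM/K=O(1)$. This gives $R(\Gamma_2)/c\le\Lambda_2+o(L)$.

### B. Lower Bound

Define $\tilde h_j(y,s)=\mathbf E_0[1-\exp(-e^{y+S_j[s]})]$.

**Lemma 10.** *Let $M$ be large and $0\le s\le\bar v$. If $y>b_js+\Delta/2$, then $\tilde h_j(y,s)\ge1/2$. Otherwise $h_j(y-\Delta,s)\le e^{-\sqrt L}\,\tilde h_j(y,s)$.*

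*Proof.* The first claim follows from Chebyshev's inequality. For the second, let $\theta$ attain $h_j(y,s)$ and put $Y=y+S_j[s]$. Under the law tilted by $e^{\theta Y}$, the variable $Y$ has mean $y+s\psi_j'(\theta)$ and variance $O(L)$. By optimality of $\theta$, the 1-Lipschitz function $u\mapsto\theta u^++(1-\theta)u^-$ vanishes at that mean. Since $1-e^{-w}\ge\frac12\min(1,w)$, Jensen's inequality gives
$$
\tilde h_j(y,s)\ge\tfrac12h_j(y,s)\,\mathbf E_{\rm tilt}\,e^{-\theta Y^+-(1-\theta)Y^-}\ge\tfrac12h_j(y,s)e^{-C\sqrt L}.
$$

Let $\theta_0=\epsilon\Delta/L$ for a small constant $\epsilon$. If $\theta\ge\theta_0$, replacing $y$ by $y-\Delta$ lowers the exponent in $h_j$ by at least $\theta_0\Delta$. If $\theta<\theta_0$, also replace $\theta$ by $\theta+\theta_0$. The exponent then changes by at most
$$
\theta_0(y-\Delta-b_js+Cs\theta_0)\le-\theta_0\Delta/4.
$$
Since $\theta_0\Delta$ has order $L^{3/5}$, the claim follows. ∎

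Consider any policy with $R(\Gamma)\le CcL$. Its counts $N=(N_j(t))$, frozen after $\tau$, form a random schedule. We show that $\tau\ge U_i(N)$ with high probability. This is automatic if $\tau>\bar v$, so consider $\tau=v\le\bar v$.

By (15), $X>\max\{0,\lambda-\Delta\}$ with high probability. By (F5), $\sum_jW_j(\tau)\ge1/L$ with high probability. On these events $S_m(v)\ge L-\log(2BL)$. A regular target has $S_m(v)\le\alpha_iv+\Delta/4$, so $v\ge t_i$. With $x$ as in Section V and $y=x+3\Delta$, we also get
$$
\sum_{j\ne m}e^{y+S_j(v)}\le Be^{y+S_m(v)-X}\le Be^{5\Delta-L/q}\le1.\tag{25}
$$

Now fix nonrandom $t\le v$, and put $\Sigma_t=\sum_{j\ne m}\tilde h_j(y+S_j(t),v-t)$. Imagine sampling after time $v$ until every empty cell has had exactly $v-t$ probes since time $t$. The sum $\sum_{j\ne m}e^{y+S_j}$ remains a martingale. By convexity and independence,
$$
\mathbf E_m\Big[\exp\Big(-\sum_{j\ne m}e^{y+S_j(v)}\Big)\Bigm|\mathcal F_t\Big]\le\prod_{j\ne m}\big(1-\tilde h_j(y+S_j(t),v-t)\big)\le e^{-\Sigma_t}.
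$$
Thus the probability that the sum in (25) is at most $1$ while $\Sigma_t>3\log L$ is at most $eL^{-3}$. There are $O(L^2)$ pairs $(t,v)$. So, with high probability, at $v=\tau$,
$$
\Sigma_t\le3\log L\qquad\text{for all }t\le v.\tag{26}
$$
We check the two conditions in (12).

*First condition.* A fixed empty cell with the smallest $b_j$ is regular with high probability. Then (25) gives $y\le b_jv+\Delta/4$ for that cell, and hence for all empty cells. Lemma 10 and (26) at $t=0$ give
$$
\sum_{j\ne m}h_j(x,v)\le3e^{-\sqrt L}\log L\le1/(2L).
$$
Including $j=m$ at most doubles this sum, unless $m$ is the unique maximizer of $h_j(x,v)$ over $j$. Only $O(qL)$ cells are such a maximizer for some $(i,v)$, and their prior mass tends to zero.

*Second condition.* Set aside the target, the irregular cells, and the cells whose term in some $\Sigma_t$ exceeds $L^3/M$. By (26), these number $O(ML^{-0.55})$ with high probability. Their shortfalls total $O(ML^{0.45})\le M\sqrt L$. For every other cell and every $t\le v$, Lemma 10 gives
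$$
h_j(x-b_jN_j(t),v-t)\le h_j(y+S_j(t)-\Delta,v-t)\le e^{-\sqrt L}L^3/M\le1/(ML^2).
$$
So its shortfall is zero.

Hence $N$ clears $(i,\tau)$, and $\tau\ge U_i(N)$ with high probability. Since $U_i\le\bar v$, we get $\mathbf E\tau\ge\mathbf EU_i(N)-o(L)$.

It remains to show that the early schedule is nearly independent of the class. The variable $U_i(N)$ depends only on the randomization and the first $t_i$ observations of each cell. Given that the target is in class $i$, these data have $\mathbf P_0$-density
$$
\sum_{m\in\text{class }i}\frac{\pi_m}{p_i}e^{S_m[t_i]}.
$$
Suppose $p_i\ge q^{-2}$. The terms with $S_m[t_i]>L-\Delta/2$ have total mean $O(L/\Delta^2)$, by a change of measure and Chebyshev's inequality. The sum of the other terms has variance at most $Bq^2e^{-\Delta/2}$. So the density tends to $1$ in $L^1(\mathbf P_0)$, uniformly over these classes. The remaining classes have total mass $O(1/q)$. Therefore
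$$
\mathbf E\tau\ge\mathbf E_0\sum_ip_iU_i(N)-o(L)\ge\Lambda_2-o(L).\qquad∎
$$

## Appendix F: Proof of Proposition 1

Here $a_j=b_j=1/2$. Lemma 2 gives $J\le C$, and $z=\sqrt c$ gives $V\le\lambda+2$. So $\Lambda\le\lambda+C$. By Theorem 1 we may assume $R(\Gamma)\le Cc(\lambda+L)$, where $L=\log M$. Then $P_e\to0$ and $P_eL\le C$.

If $\lambda\le L$, then $\mathcal E\le CL$, and (17) gives $\mathbf E\tau\ge2L-C\ge\Lambda+L-C$.

Suppose $\lambda>L$, so that $\mathcal E\le C\sqrt{\lambda L}$. We may assume that every cell is probed in each step. Let $\Psi(n)=\max_{j\ne m}\tilde S_j[n]$. Since $X\le\tau+\tilde S_m[\tau]-\Psi(\tau)$, (16) gives
$$
\mathbf E\tau\ge\lambda-C\log\lambda+\mathbf E\Psi(\tau).
$$

Put $n_0=\lfloor\lambda/4\rfloor$. By (15), $X>\lambda/2$ with probability tending to one. For any one empty cell $j$, we have $X\le S_m[\tau]-S_j[\tau]$, and this walk has drift $1$. So Kolmogorov's inequality gives $\mathbf P(\tau<n_0)\to0$.

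Standard Gaussian estimates and Doob's inequality give $\mathbf E\Psi(n_0)\ge\gamma\sqrt{\lambda L}$ and $\mathbf E\max_{n\le n_0}\Psi(n)^2\le C\lambda L$. Since $\Psi$ is a submartingale,
$$
\mathbf E\Psi(\tau)\ge\mathbf E\Psi(\tau\wedge n_0)\ge\Big(\gamma-C\sqrt{\mathbf P(\tau<n_0)}\Big)\sqrt{\lambda L}.
$$
Thus $\mathbf E\tau\ge\Lambda+\kappa\mathcal E$ for large $M$. ∎
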